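\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\pat}{\partial_t}
\newcommand{\ac}{\alpha_c}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}

\title[Sharp threshold for fractional, logistic Keller-Segel]{The sharp threshold between boundedness and blowup for a fractional logistic Keller-Segel equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the parabolic-elliptic Keller-Segel equation on $\TT^d$, $d\ge1$, with sensitivity $\chi$, logistic rate $r\in(0,\chi)$ and diffusion of order $\alpha\in(0,2]$. We prove that all its classical solutions are global and bounded if and only if $\alpha\ge\ac:=d(1-r/\chi)$. For $\alpha\ge\ac$, the endpoint included, the bound is independent of the initial datum at every positive time. For $\alpha>\ac$ it has order $t^{-\alpha/(\alpha-\ac)}$ at small times, and this exponent is optimal. For every $\alpha<\ac$ we construct smooth solutions of arbitrarily small mass that blow up in finite time, with an explicit self-similar profile.
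\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the following problem on the periodic box $\TT^d=[-\pi,\pi]^d$, in any dimension $d\ge1$:
\begin{align}
\pat u&=-\Lambda^\alpha u+\chi\nabla\cdot(u\nabla v)+ru(1-u),\label{eq1}\\
\Delta v-v&=u,\label{eq2}\\
u(x,0)&=u_0(x)\ge0.\label{eq3}
\end{align}
Here $\Lambda^\alpha=(-\Delta)^{\alpha/2}$, $0<\alpha\le2$ and $0\le r<\chi$. The function $u$ is a density of cells and $-v\ge0$ is the concentration of the signal that attracts them. Expanding the divergence gives
\begin{equation}\label{nondiv}
\pat u+\Lambda^\alpha u=\chi\nabla v\cdot\nabla u+(\chi-r)u^2+\chi uv+ru .
\end{equation}
Since $r<\chi$, the logistic term cancels only a part of the quadratic growth. We ask how much diffusion is needed to control the rest. Throughout, we write
\[
p=\frac{\chi}{\chi-r},\qquad \ac=\frac dp=d\left(1-\frac r\chi\right).
\]

\subsection{Prior results for the classical diffusion}
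Let $\alpha=2$. Tello \& Winkler \cite{TW} proved that solutions of the Neumann problem are bounded if $r/\chi>(d-2)_+/d$, that is, if $r>0$ and $\ac<2$. In the borderline case $\ac=2$, global existence is due to Kang \& Stevens \cite{KS}, and boundedness to Hu \& Tao \cite{HT} and Wang \& Xiang \cite{WX}. Even global solutions can become very large when the diffusivity is small, see Winkler \cite{W14} and Lankeit \cite{La}.

Blowup in the presence of a quadratic damping was obtained by Fuest \cite{Fu}, for a variant of \eqref{eq2} in a ball, when $d\ge5$ and $r/\chi<(d-4)/d$. Liu, Wang \& Zhou \cite{LWZ} reached the sharp range $r/\chi<1/3$ for radial solutions in $\RR^3$, with $\Delta v=u$ and with no linear growth term. They remark that their method extends to $d\ge3$, and they mention nonradial solutions and bounded domains as expected extensions.

\subsection{Prior results for the fractional diffusion}
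\subsubsection{The case $r=0$}
Without the logistic term, blowup for weak diffusions is well known. We refer to Bournaveas \& Calvez \cite{BC}, Biler \& Karch \cite{BK} and Lafleche \& Salem \cite{LS}. These proofs follow moments of $u$ and rely on the divergence form of the equation, which is lost for $r>0$.

\subsubsection{The case $r>0$}
Burczak \& Granero-Belinch\'on proved global existence for $d=1,2$ and $\ac<\alpha<2$ in \cite{BG1,BG2}. In \cite[Theorem 1]{BG}, which is our starting point, they showed in the same range that $\|u(t)\|_{L^\infty}$ is bounded uniformly in time, and that its upper limit as $t\to\infty$ is bounded independently of $u_0$. For related global results in $\RR^d$, see Zhang, Liu \& Zhou \cite{ZLZ}, Guo, Gao \& Zhan \cite{GGZ} and Song, Li \& Qu \cite{SLQ}. For $\alpha<2$ and $r>0$, we know of no earlier result on large-data regularity at $\alpha=\ac$, nor of any example of blowup.

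\subsection{Purpose of this paper}
We settle the question of boundedness for all $d\ge1$, $0<\alpha\le2$ and $0<r<\chi$. We extend \cite[Theorem 1]{BG} to every dimension and to the endpoint $\alpha=\ac$, with a bound that does not involve $u_0$. We then show that neither the range of $\alpha$ nor the exponent in this bound can be improved.

\subsection{Notation and the notion of solution}
We write $\|f\|_{H^s}^2=\|f\|_{L^2}^2+\|\Lambda^sf\|_{L^2}^2$ and $\jp y=(1+|y|^2)^{1/2}$. The tensor of all derivatives of order $n$ is $\nabla^nf$, and $|\nabla^nf|$ is its Euclidean norm. A function is \emph{symmetric} if it is even in each of its $d$ variables. By a \emph{solution} we mean the maximal classical solution $u\in C([0,T_{\max});H^{d+2})$ with a nonnegative datum $u_0\in H^{d+2}$. Its basic properties are recalled in Lemma \ref{lem:local} of the Appendix. The constants $c,C>0$ may depend on $d,\alpha,\chi,r$.

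\section{Main results and their discussion}

\subsection{Data-independent boundedness}

\begin{theorem}\label{thm1}
Let $d\ge1$, $0<r<\chi$ and $\ac\le\alpha\le2$. Then every solution of \eqref{eq1}-\eqref{eq3} is global and bounded. Moreover, there is $C=C(d,\alpha,\chi,r)$ such that for all $t>0$, with $\bar t=\min\{t,1\}$,
\begin{equation}\label{univ}
\|u(t)\|_{L^\infty}\le
\begin{cases}
C\,\bar t^{\,-\frac{\alpha}{\alpha-\ac}}&\text{if }\alpha>\ac,\\[1mm]
(C/\bar t\,)^{C/\bar t}&\text{if }\alpha=\ac .
\end{cases}
\end{equation}
\end{theorem}

\subsection{Finite-time blowup}
Given an integer $j\ge1$, define an exponent $\beta$ and a radial function $Q$ on $\RR^d$ by
\begin{equation}\label{Qdef}
\beta=\frac1{\ac}+\frac1{2j},\qquad
Q(y)=\frac{p}{1+\rho^{2j}},\quad\text{where}\quad |y|^d=d\int_0^\rho(1+z^{2j})^pz^{d-1}dz .
\end{equation}
If $\alpha<\ac$, then $\alpha\beta<1$ for all large $j$.

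\begin{theorem}\label{thm2}
Let $d\ge1$, $0\le r<\chi$, $0<\alpha\le2$ and $\alpha<\ac$. Let $j$ be such that $\alpha\beta<1$. Then there is a symmetric, nonnegative $u_0\in C^\infty(\TT^d)$ whose solution blows up at a finite time $T$. For some $c,C,\delta>0$ and all $t<T$,
\begin{equation}\label{asym}
\sup_{x\in[-\pi,\pi]^d}\left|\chi(T-t)u(x,t)-Q\left(\frac{x}{c(T-t)^\beta}\right)\right|\le C(T-t)^\delta .
\end{equation}
In particular $(T-t)\|u(t)\|_{L^\infty}\to1/(\chi-r)$ as $t\to T$. Given $1\le m<d/\alpha$, one can make both $T$ and $\|u_0\|_{L^m}$ arbitrarily small.
\end{theorem}

\begin{corol}
Let $d\ge1$, $0<r<\chi$ and $0<\alpha\le2$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\alpha\ge d(1-r/\chi)$;
\item[(ii)] all solutions of \eqref{eq1}-\eqref{eq3} are global;
\item[(iii)] all solutions are global, and one constant bounds all of them on $\TT^d\times[1,\infty)$.
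\end{enumerate}
\end{corol}

\subsection{Optimality of the bound}
For $\alpha\ge\ac$, let $\Phi(t)$ be the supremum of $\|u(t)\|_{L^\infty}$ over all solutions. It is finite for $t>0$ by Theorem \ref{thm1}.

\begin{theorem}\label{thm3}
Under the assumptions of Theorem \ref{thm1},
\[
\lim_{t\to0^+}\frac{\log\Phi(t)}{\log(1/t)}=
\begin{cases}\dfrac{\alpha}{\alpha-\ac}&\text{if }\alpha>\ac,\\[2mm] +\infty&\text{if }\alpha=\ac.\end{cases}
\]
\end{theorem}

\subsection{Discussion}
We first compare the statements with earlier ones.
\begin{itemize}
\item Theorem \ref{thm1} removes from \cite[Theorem 1]{BG} the restriction $d\le2$, the strict inequality $\alpha>\ac$ and the dependence on $u_0$. In contrast with \cite{BG}, we do not compute the constants.
\item Theorem \ref{thm2} covers the whole complementary range. For $\alpha=2$, a symmetric periodic solution solves the Neumann problem in the cube. Hence the threshold $(d-2)/d$ of \cite{TW} is sharp in the cube for every $d\ge3$.
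\item Theorem \ref{thm3} shows that no power of $1/t$ can serve as the bound at $\alpha=\ac$. We do not determine the exact growth of $\Phi$ in that case. Nor do we claim that the blowup of Theorem \ref{thm2} is stable.
\end{itemize}

The proof of Theorem \ref{thm1} rests on the functional $\int(1+\lambda(t)u)^p$, where $\lambda$ starts from zero. It gives a data-independent bound in $L^p$, whereas the uniform bounds of \cite{BG} concern exponents below $p$. The passage to $L^\infty$ is a Nash-Moser iteration, cf.\ \cite{Al}, combined with a doubling argument, cf.\ \cite{PQS}. At the endpoint we first raise the exponent slightly above $p$, a device familiar from the borderline case with $\alpha=2$, cf.\ \cite{HT,WX}.

The work closest to Theorem \ref{thm2} is \cite{LWZ}. From it we take the idea of treating the diffusion as a perturbation of a flat self-similar solution of the inviscid equation. For $d=3$ the exponent $\beta$ and the profile $Q$ appear there, the latter through a phase portrait. Flat profiles play a similar role for the fractal Burgers equation in Oh \& Pasqualotto \cite{OP}. Formula \eqref{Qdef} comes from integrating along characteristics, as is done for the Newtonian aggregation equation in \cite{BLL}.

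The stability analysis of \cite{LWZ} is radial, so it does not apply on the torus. We use instead the scheme of Merle, Rapha\"el, Rodnianski \& Szeftel \cite{MRRS}: the linearized flow is damped up to a compact term, and the finitely many remaining modes are handled by Brouwer's theorem, as in Merle \& Zaag \cite{MZ}. See \cite{CGSS} for an earlier use of this scheme on a torus. Here the drift and the diffusion are both nonlocal, and the drift of the profile is unbounded if $\beta>1$. We therefore work in $W^{k,q}$ with large $q$, and compare the periodic problem with the one in $\RR^d$ only on a large fixed ball. The same construction, stopped at a finite time, gives Theorem \ref{thm3}.

\section{Proof of Theorem \ref{thm1} (data-independent boundedness)}

It suffices to prove \eqref{univ} for $0<t<T_{\max}$, since Lemma \ref{lem:local} then gives $T_{\max}=\infty$. The equation is autonomous, so we may also assume $t\le1$. By \eqref{eq2}, we have $v\le0$ and $\|v\|_{L^1}=\|u\|_{L^1}$. We shall use the following elementary fact: if $a,b>0$, $Y\ge0$ and $Y'\le aY-bY^2$ for $t\ge t_0$, then
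\begin{equation}\label{bern}
Y(t)\le\frac{a}{b\,(1-e^{-a(t-t_0)})}\qquad\text{for }t>t_0 .
\end{equation}

\begin{lem}\label{lem:Lp}
Let $0<r<\chi$ and $0<\alpha\le2$. Every solution satisfies $\|u(t)\|_{L^p}\le C/t$ for $0<t\le1$, $t<T_{\max}$.
\end{lem}

\begin{proof}
Integrating \eqref{eq1} gives $\frac d{dt}\|u\|_{L^1}\le r\|u\|_{L^1}-r(2\pi)^{-d}\|u\|_{L^1}^2$. Hence $\|u(t)\|_{L^1}\le C/t$ by \eqref{bern}. Fix $t_1\le1$ with $t_1<T_{\max}$. For $t\in[t_1/2,t_1]$ set
\[
\lambda(t)=\frac{\chi-r}{r}\left(1-e^{-r(t-t_1/2)}\right),\qquad z=\lambda u .
\]
Then $p(\lambda'+r\lambda)=p(\chi-r)=\chi$. We use \eqref{nondiv} and integrate the drift term by parts, with $\Delta v=u+v$. The diffusion has a favourable sign by \eqref{pos}. Thus
\begin{align*}
\frac d{dt}\int(1+z)^p&\le\int(1+z)^{p-1}\Big[p(\lambda'+r\lambda)u+p(\chi-r)zu+p\chi zv-\chi(u+v)(1+z)\Big]\\
&=\chi\int(-v)(1+z)^{p-1}\big(1-(p-1)z\big).
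\end{align*}
Since $1+x\le e^x$ for all real $x$, we have $(1+z)^{p-1}(1-(p-1)z)\le1$. So the right-hand side is at most $\chi\|u\|_{L^1}\le C/t_1$. As $z=0$ at time $t_1/2$, we obtain
\[
\lambda(t_1)^p\|u(t_1)\|_{L^p}^p\le(2\pi)^d+C .
\]
Finally, $\lambda(t_1)\ge ct_1$.
\end{proof}

Next, we test \eqref{eq1} with $qu^{q-1}$, where $q\ge p$. Put $c_0=4(p-1)/p\in(0,4)$. Using $v\le0$, inequality \eqref{SV} and the identity $(q-1)\chi-qr=(\chi-r)(q-p)$, we get
\begin{equation}\label{Lq}
\frac d{dt}\int u^q+c_0\|u^{q/2}\|_{H^{\alpha/2}}^2\le(\chi-r)(q-p)\int u^{q+1}+q(r+4)\int u^q .
\end{equation}

\begin{lem}\label{lem:moser}
Let $q\ge p$ be such that $\theta:=d/(\alpha q)<1$. Assume that $0\le t_0<t_1\le1$, $t_1<T_{\max}$ and $\|u\|_{L^q}\le N$ on $[t_0,t_1]$. Then
\[
\|u(t_1)\|_{L^\infty}\le\max\left\{\frac2{t_1-t_0},\,(CN)^{\frac1{1-\theta}}\right\},
\]
where $C$ does not depend on $q$.
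\end{lem}

\begin{proof}
Suppose that $(t_1-t_0)\|u(t_1)\|_{L^\infty}>2$. Let $t_*$ maximize $(t-t_0)\|u(t)\|_{L^\infty}$ over $[t_0,t_1]$, and let $M=\|u(t_*)\|_{L^\infty}$. Then $M\ge\|u(t_1)\|_{L^\infty}>2$ and $1/M<(t_*-t_0)/2$. By maximality, $u\le2M$ on the time interval $I=[t_*-1/M,t_*]$.

Put $w=e^{-C_0M(t-\min I)}u$ with $C_0=2\chi+r+4$. By \eqref{Lq},
\[
\frac d{dt}\int w^n+c_0\|w^{n/2}\|_{H^{\alpha/2}}^2\le0\qquad\text{on $I$, for every }n\ge p .
\]
In particular $\|w\|_{L^n}$ is nonincreasing. Let $[t,t+h]\subset I$ and $Y=\int w^{2n}$. The Nash inequality \eqref{nash}, applied to $w^n$, gives $Y'\le-cY^{1+\alpha/d}\|w(t)\|_{L^n}^{-2n\alpha/d}$ on $[t,t+h]$. Hence
\[
\|w(t+h)\|_{L^{2n}}\le(C/h)^{\frac d{2\alpha n}}\|w(t)\|_{L^n},
\]
with $C$ independent of $n$. We apply this successively with $n=2^iq$ and $h=2^{-i-1}/M$, for $i=0,1,\dots$. The result is
\[
e^{-C_0}M\le N\prod_{i\ge0}(2^{i+1}CM)^{\theta2^{-i-1}}=(4CM)^\theta N .
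\]
Therefore $M^{1-\theta}\le CN$.
\end{proof}

\subsection{The case $\alpha>\ac$}
Apply Lemma \ref{lem:moser} with $q=p$ and $t_0=t_1/2$. Then $\theta=\ac/\alpha$, and Lemma \ref{lem:Lp} allows $N=C/t_1$. This gives \eqref{univ}.

\subsection{The case $\alpha=\ac$}
Now $p=d/\alpha$ and $\alpha<d$. The H\"older inequality and the embedding $H^{\alpha/2}\subset L^{2d/(d-\alpha)}$ give
\[
\int u^{q+1}\le\|u\|_{L^p}\|u^{q/2}\|_{L^{2d/(d-\alpha)}}^2\le C\|u\|_{L^p}\|u^{q/2}\|_{H^{\alpha/2}}^2 .
\]
Fix $t_1\le1$ with $t_1<T_{\max}$. By Lemma \ref{lem:Lp} there is $c_1\in(0,\chi-r]$, independent of $q$, $t_1$ and $u_0$, such that
\[
c_0\|u^{q/2}\|_{H^{\alpha/2}}^2\ge2c_1t_1\int u^{q+1}\qquad\text{on }[t_1/4,t_1].
\]
We choose $q=p+c_1t_1/(\chi-r)\in(p,p+1]$. On this time interval, \eqref{Lq} becomes
\[
\frac d{dt}\int u^q+c_1t_1\int u^{q+1}\le q(r+4)\int u^q .
\]
By the H\"older inequality, $Y=\|u\|_{L^q}$ satisfies $Y'\le(r+4)Y-ct_1Y^2$. Hence $Y\le Ct_1^{-2}$ on $[t_1/2,t_1]$, by \eqref{bern}. Lemma \ref{lem:moser} applies with $\theta=p/q$, and $1/(1-\theta)=q/(q-p)\le C/t_1$. This yields \eqref{univ} and completes the proof of Theorem \ref{thm1}. \qed

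\section{Proof of Theorem \ref{thm2} (finite-time blowup)}

Until Section \ref{ssec:end}, the parameters $\alpha\in(0,2]$, $r\in[0,\chi)$ and $j\ge1$ are arbitrary. In particular, we do not yet assume $\alpha\beta<1$. Constants may depend on $j$. We fix
\[
k=8j,\qquad q=2d(1+\beta),\qquad \kappa=d/q,
\]
so that
\begin{equation}\label{param}
q>2d,\qquad 2\kappa<\min\{1,1/\beta\},\qquad k\left(\beta-\frac pd\right)=4 .
\end{equation}
The norm of $W^{n,q}$ is denoted by $\|\cdot\|_n$. Note that $\jp y^{-1/\beta}\in L^q(\RR^d)$.

\subsection{The profile}
Define
\[
f(y)=\int_0^1Q(\theta y)\theta^{d-1}d\theta,\qquad W(y)=f(y)\,y .
\]
The field $W$ is radial, hence curl-free, and $\nabla\cdot W=Q$.

\begin{lem}\label{lem:Q}
The functions $Q$ and $f$ are smooth, positive and radially decreasing, with $Q(0)=p$ and $f(0)=p/d$. They satisfy
\begin{equation}\label{Qeq}
Q+\beta y\cdot\nabla Q=W\cdot\nabla Q+\frac1pQ^2
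\end{equation}
and, for all $n\ge0$,
\begin{equation}\label{Qdecay}
|\nabla^nQ|\le C_n\jp y^{-1/\beta-n},\qquad|\nabla^nW|\le C_n\jp y^{1-1/\beta-n}.
\end{equation}
\end{lem}

\begin{proof}
The map
\[
\xi\mapsto y=\xi\left(d\int_0^1(1+\theta^{2j}|\xi|^{2j})^p\,\theta^{d-1}d\theta\right)^{1/d}
\]
is a smooth bijection of $\RR^d$ with Jacobian $(1+|\xi|^{2j})^p$, and $Q(y)=p/(1+|\xi|^{2j})$. This proves the first assertion.

Write $\rho=|\xi|$ and $Y(\rho)=|y|$. Then $Y^{d-1}Y'=(1+\rho^{2j})^p\rho^{d-1}$, and so
\[
fY^d=p\int_0^\rho(1+z^{2j})^{p-1}z^{d-1}dz .
\]
We integrate the identity
\[
\frac d{d\rho}\left[(1+\rho^{2j})^p\rho^d\right]=(d+2jp)(1+\rho^{2j})^p\rho^{d-1}-2jp(1+\rho^{2j})^{p-1}\rho^{d-1}
\]
and use $d+2jp=2jd\beta$. This gives $\rho Y^{d-1}Y'=2j(\beta-f)Y^d$. Consequently
\[
(\beta-f)\,y\cdot\nabla Q=\frac\rho{2j}\frac d{d\rho}\frac p{1+\rho^{2j}}=-\frac{p\rho^{2j}}{(1+\rho^{2j})^2}=\frac1pQ^2-Q,
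\]
which is \eqref{Qeq}.

For $\rho\ge1$, $Y$ is comparable to $\rho^{2j\beta}$, so $Q\le C\jp y^{-1/\beta}$. The same bound holds for $f$, because $\jp{\theta y}\ge\theta\jp y$ and $1/\beta<d$. Finally,
\[
y\cdot\nabla(Q,f)=\left(\frac{Q^2/p-Q}{\beta-f},\;Q-df\right).
\]
Since $\beta>p/d$, the right-hand side is a smooth function of $(Q,f)\in[0,p]\times[0,p/d]$, and it vanishes at $(0,0)$. By induction, the same is true of $(y\cdot\nabla)^n(Q,f)$, which is therefore $O(\jp y^{-1/\beta})$. As $Q$ and $f$ are smooth and radial, \eqref{Qdecay} follows.
\end{proof}

\subsection{Self-similar variables}
Given $T,\ell_0>0$, we set
\begin{equation}\label{ssv}
T-t=Te^{-s},\qquad\ell=\ell_0e^{-\beta s},\qquad y=\frac x\ell,\qquad U(y,s)=\chi(T-t)u(x,t).
\end{equation}
The function $U(s)$ lives on the expanding torus $\TT_\ell=[-\pi/\ell,\pi/\ell]^d$. Let
\[
D=\partial_s+\beta y\cdot\nabla,\qquad B_\ell=\nabla(\Delta-\ell^2)^{-1},\qquad A_\ell=\ell^2(\Delta-\ell^2)^{-1},\qquad\varepsilon=\frac{T-t}{\ell^\alpha}=\frac{T}{\ell_0^{\alpha}}e^{(\alpha\beta-1)s}.
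\]
Thus $D$ is the derivative in $s$ at fixed $x$. Equation \eqref{nondiv} becomes
\begin{equation}\label{Ueq}
DU+U+\varepsilon\Lambda^\alpha U=B_\ell U\cdot\nabla U+\frac1pU^2+(A_\ell U+r\varepsilon\ell^\alpha)U .
\end{equation}

Fix a smooth, radially nonincreasing $\eta$ with $\eta(x)=1$ for $|x|\le1$ and $\eta(x)=0$ for $|x|\ge2$. For $0<\ell\le1$, define on $\TT_\ell$
\[
\eta_\ell(y)=\eta(\ell y),\qquad Q_\ell=\eta_\ell Q,\qquad W_\ell=\eta_\ell W,\qquad\cK_\ell\phi=\frac2pQ_\ell\phi+\nabla Q_\ell\cdot B_\ell\phi .
\]
The operator $\cK_\ell$ will act only on symmetric $\phi$. For these, $B_\ell\phi(0)=0$.

We extend this notation to $\ell=0$ by setting $\TT_0=\RR^d$, $Q_0=Q$ and $W_0=W$. For symmetric $\phi\in W^{1,q}(\RR^d)$, we let $B_0\phi$ be the vector field with $B_0\phi(0)=0$ whose gradient is the matrix of double Riesz transforms $\nabla^2\Delta^{-1}\phi$. It is curl-free and $\nabla\cdot B_0\phi=\phi$.

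The following facts hold with constants independent of $\ell\in[0,1]$.

\begin{itemize}
\item We have $W^{1,q}(\TT_\ell)\subset L^\infty$, and the spaces $W^{n,q}$, $n\ge1$, are algebras. Also $\|\phi\|_{n-1}\le h\|\nabla^n\phi\|_{L^q}+C_{n,h}\|\phi\|_{L^q}$ for every $h>0$.

\item $Q_\ell$ and $W_\ell$ obey \eqref{Qdecay}. Moreover, $W_\ell=(\eta_\ell f)y$, where $\eta_\ell f\le p/d$ is radially nonincreasing. Hence
\begin{equation}\label{Wsign}
\nabla W_\ell\le\frac pd\,I\ \text{ as symmetric matrices},\qquad\nabla\cdot W_\ell=Q_\ell+\nabla\eta_\ell\cdot W\ge-C\ell^\kappa .
\end{equation}

\item By the Calder\'on-Zygmund theory and scaling from $\ell=1$,
\begin{equation}\label{CZ}
\|\nabla B_\ell\phi\|_n\le C\|\phi\|_n,\qquad\|\nabla A_\ell\phi\|_n\le C\ell\|\phi\|_n,\qquad\|A_\ell\phi\|_{W^{n,\infty}}\le C\ell^\kappa\|\phi\|_n .
\end{equation}
The last two bounds concern $\ell>0$.

\item If $E$ is a vector field with $E(0)=0$, then $|E(y)|\le C|y|^{1-\kappa}\|\nabla E\|_{L^q}$ by Morrey's inequality. Together with \eqref{Qdecay}, this gives for $n\ge1$ and $R\ge0$
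\begin{equation}\label{tail}
\|\nabla Q_\ell\cdot E\|_{W^{n,q}(\TT_\ell\cap\{|y|\ge R\})}\le C\jp R^{-1/\beta}\|\nabla E\|_{n-1}.
\end{equation}
\end{itemize}

The next lemma compares the periodic drift with the drift in $\RR^d$.

\begin{lem}\label{lem:comp}
(i) For $0<\ell\le1$ and $n\ge0$ we have $\|\nabla(B_\ell Q_\ell-W_\ell)\|_n\le C_n\ell^\kappa$.

(ii) Let $R\ge2$, $\zeta=\eta(\cdot/R)$ and $0<\ell\le1/(2R)$. For smooth symmetric $\phi$ on $\TT_\ell$,
\[
\|\zeta\cK_\ell\phi-\cK_0(\zeta\phi)\|_{W^{k,q}(\RR^d)}+\|(1-\zeta)\cK_\ell\phi\|_{L^q(\TT_\ell)}\le CR^{-\kappa}\|\phi\|_k ,
\]
with $C$ independent of $R$ and $\ell$. Products with $\zeta$ are extended by zero to $\RR^d$.
\end{lem}

\begin{proof}
(i) Since $W_\ell$ is curl-free, $B_\ell(\nabla\cdot W_\ell)=W_\ell+A_\ell W_\ell$. Hence
\[
B_\ell Q_\ell-W_\ell=A_\ell W_\ell-B_\ell(\nabla\eta_\ell\cdot W).
\]
By \eqref{Qdecay} and \eqref{param}, $W$ and its derivatives are $O(\ell^{2\kappa-1})$ for $|y|\le2/\ell$. Therefore $\|W_\ell\|_n\le C\ell^{\kappa-1}$ and $\|\nabla\eta_\ell\cdot W\|_n\le C\ell^\kappa$. Now apply \eqref{CZ}.

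(ii) The second term is bounded by \eqref{Qdecay}, \eqref{CZ} and \eqref{tail}. On the support of $\zeta$ we have $Q_\ell=Q$, so
\[
\zeta\cK_\ell\phi-\cK_0(\zeta\phi)=\zeta\nabla Q_\ell\cdot B_\ell\phi-\nabla Q\cdot B_0(\zeta\phi).
\]
For $|y|\ge R/2$ we estimate the two terms separately by \eqref{tail}. For $|y|<R$ the expression equals $\nabla Q\cdot E$, where $E=B_\ell\phi-B_0(\zeta\phi)$. In this ball $E$ is curl-free and $\nabla\cdot E=A_\ell\phi$, so $\Delta E=\ell^2B_\ell\phi$. We apply the interior elliptic estimate
\[
\|g\|_{L^\infty(|y|<R/2)}\le CR^{-\kappa}\left(\|g\|_{L^q(|y|<R)}+R^2\|\Delta g\|_{L^q(|y|<R)}\right)
\]
to $g=\nabla^mE$, $1\le m\le k$. By \eqref{CZ} and $R\ell\le1$, we get $|\nabla^mE|\le CR^{-\kappa}\|\phi\|_k$ for $|y|<R/2$. Since $E(0)=0$, also $|E(y)|\le CR^{-\kappa}|y|\,\|\phi\|_k$ there. So in this smaller ball, $\nabla Q\cdot E$ and its derivatives up to order $k$ are bounded by $CR^{-\kappa}\jp y^{-1/\beta}\|\phi\|_k$. It remains to take the $L^q$ norm.
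\end{proof}

\subsection{The damping estimate}

\begin{lem}\label{lem:damp}
Let $n\in\{k,k+2\}$. There is $L\ge1$ such that the equivalent norm
\[
\tn\phi_n=\|\nabla^n\phi\|_{L^q}+L\|\phi\|_{L^q}
\]
has the following property. Let $\ell=\ell_0e^{-\beta s}\in(0,1]$ and $\varepsilon\ge0$. If $\phi$ is a smooth symmetric solution on $\TT_\ell$ of
\begin{equation}\label{phieq}
D\phi+\phi+\varepsilon\Lambda^\alpha\phi=(W_\ell+Z)\cdot\nabla\phi+\cK_\ell\phi+F,
\end{equation}
with smooth periodic $Z$ and $F$, then for a.e.\ $s$
\begin{equation}\label{damp}
\frac d{ds}\tn\phi_n\le-\frac14\tn\phi_n+C\Big(\|\cK_\ell\phi\|_{L^q}+(\ell^\kappa+\|\nabla Z\|_n)\|\phi\|_n+\|F\|_n\Big).
\end{equation}
The same holds on $\RR^d$, with $\ell,\varepsilon,Z,F$ all zero, if $\phi$ is continuous in $s$ with values in every $W^{m,q}$.
\end{lem}

\begin{proof}
Let $m\in\{0,n\}$ and $g=\nabla^m\phi$. We have $\nabla^mD=(D+m\beta)\nabla^m$ and
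\[
\frac1q\frac d{ds}\int_{\TT_\ell}|g|^q=\int_{\TT_\ell}|g|^{q-2}g\cdot Dg+\kappa\beta\int_{\TT_\ell}|g|^q,\qquad\kappa\beta<\frac12 .
\]
We apply $\nabla^m$ to \eqref{phieq} and test with $|g|^{q-2}g$. The diffusion has a favourable sign by \eqref{pos}. The term $(W_\ell+Z)\cdot\nabla g$ is integrated by parts and bounded by means of \eqref{Wsign}. On $\RR^d$, the integrations by parts are justified with a cutoff, since $|\beta y-W|\le C|y|$. All the terms containing $Z$ then involve only $\|\nabla^iZ\|_{L^\infty}\le C\|\nabla Z\|_n$, with $1\le i\le n$.

Write $\mathcal E=(\ell^\kappa+\|\nabla Z\|_n)\|\phi\|_n+\|F\|_n$. For $m=0$ we obtain
\begin{equation}\label{d0}
\frac d{ds}\|\phi\|_{L^q}\le-\frac12\|\phi\|_{L^q}+\|\cK_\ell\phi\|_{L^q}+C\mathcal E .
\end{equation}

For $m=n$, there are $n$ terms in which exactly one derivative falls on $W_\ell$. In each of them the matrix $\nabla W_\ell$ acts on one index of $g$. By \eqref{Wsign}, the scalar product of their sum with $g$ is at most $n\frac pd|g|^2$. The terms with more derivatives on $W_\ell$ are bounded in $L^q$ by $C\|\phi\|_{n-1}$. Since $0\le Q_\ell\le p$, estimates \eqref{CZ} and \eqref{tail} give
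\[
\|\nabla^n\cK_\ell\phi\|_{L^q}\le2\|g\|_{L^q}+C\|\phi\|_{n-1}.
\]
Using $n(\beta-p/d)\ge4$ and then interpolation, we arrive at
\begin{equation}\label{dn}
\frac d{ds}\|g\|_{L^q}\le\left(-\frac12-4+2\right)\|g\|_{L^q}+C\|\phi\|_{n-1}+C\mathcal E\le-\|g\|_{L^q}+C_1\|\phi\|_{L^q}+C\mathcal E ,
\end{equation}
with some $C_1\ge1$. Take $L=4C_1$ and add $L$ times \eqref{d0} to \eqref{dn}.
\end{proof}

\subsection{The linearized flow}
Let $X$ be the space of symmetric functions in $W^{k,q}(\RR^d)$, and let
\[
b=\beta y-W,\qquad\cL\psi=-b\cdot\nabla\psi-\psi+\cK_0\psi .
\]
All derivatives of $b$ of positive order are bounded. So composition with the flow of $b$ is a strongly continuous group on the symmetric functions in $W^{m,q}(\RR^d)$, for each $m\ge1$. By \eqref{CZ} and \eqref{tail}, $\cK_0$ is bounded on these spaces. Hence $\cL$ generates a strongly continuous semigroup $e^{s\cL}$ on each of them, and these semigroups agree on their common domains. Moreover,
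\begin{equation}\label{Kcomp}
\cK_0:X\to L^q(\RR^d)\ \text{ is compact},
\end{equation}
by Rellich's theorem on balls and by \eqref{Qdecay}, \eqref{tail} outside them.

\begin{lem}\label{lem:spec}
There are $\gamma\in(0,1/4]$ and a bounded projection $P$ of finite rank on $X$, commuting with $e^{s\cL}$, such that
\begin{equation}\label{stable}
\|e^{s\cL}(1-P)\psi\|_k\le Ce^{-\gamma s}\|\psi\|_k\qquad\text{for }s\ge0,
\end{equation}
and all eigenvalues of $\cL$ on $PX$ have nonnegative real parts.
\end{lem}

\begin{proof}
The argument is a standard one for quasi-compactness, cf.\ \cite{He}. We complexify $X$; the proof of Lemma \ref{lem:damp} is the same for complex-valued functions. By that lemma and density,
\[
\tn{e^\cL\psi}_k\le e^{-1/4}\tn\psi_k+\Gamma(\psi),\qquad\Gamma(\psi)=C\int_0^1\|\cK_0e^{s\cL}\psi\|_{L^q}ds .
\]
If $\psi_i\rightharpoonup0$ in $X$, then $\Gamma(\psi_i)\to0$, by \eqref{Kcomp} and dominated convergence. For $|z|>e^{-1/4}$ we have
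\[
(|z|-e^{-1/4})\tn\psi_k\le\tn{(z-e^\cL)\psi}_k+\Gamma(\psi).
\]
Since $X$ is reflexive, every bounded sequence $\psi_i$ for which $(z-e^\cL)\psi_i$ converges therefore has a convergent subsequence. So $z-e^\cL$ has finite-dimensional kernel and closed range.

The index of semi-Fredholm operators is locally constant, and $z-e^\cL$ is invertible for large $|z|$. Hence $z-e^\cL$ is Fredholm of index zero on the connected set $\{|z|>e^{-1/4}\}$. The spectrum of $e^\cL$ in this set thus consists of isolated eigenvalues of finite algebraic multiplicity, see \cite[Chapter IV, \S5]{Ka}.

Let $P$ be the Riesz projection associated with the finitely many eigenvalues in $\{|z|\ge1\}$. It commutes with $e^{s\cL}$ and preserves real functions. The spectral radius of $e^\cL(1-P)$ is less than $1$, which gives \eqref{stable}.
\end{proof}

\subsection{Solutions that stay close to the profile}
Theorems \ref{thm2} and \ref{thm3} will both follow from the next statement.

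\begin{prop}\label{prop}
Let $0<\delta<\gamma$. There are $M\ge1$ and $\nu_0\in(0,1)$ with the following property. Assume that $0<\nu\le\nu_0$, $T>0$, $\ell_0>0$ and $S\in(0,\infty]$ satisfy
\begin{equation}\label{H}
\omega(s):=\varepsilon(s)+\ell(s)^\kappa\le\nu^2e^{-\delta s}\qquad\text{for }0\le s<S .
\end{equation}
Then there is a smooth symmetric datum, with $0\le U(0)\le2Q_{\ell_0}$, whose solution exists for $0\le s<S$ and satisfies there
\[
\|U(s)-Q_{\ell(s)}\|_{k+2}\le M\nu e^{-\delta s}.
\]
\end{prop}

\begin{proof}
We shall choose $M$, then a radius $R\ge2$, and then $\nu_0$. The constants $C$ below may depend on $\delta$. They do not depend on $M,R,\nu,T,\ell_0,S$. We always take $\nu_0$ so small that $M\nu_0\le1$ and that \eqref{H} implies $\ell\le1/(2R)$. Set
\[
\phi=U-Q_\ell,\qquad N(s)=\|\phi(s)\|_{k+2},\qquad\zeta=\eta(\cdot/R),\qquad\psi=\zeta\phi\in X .
\]

\emph{Step 1. The initial data.}
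By Lemma \ref{lem:spec} and the Jordan form, $PX$ has a scalar product, with norm $|\cdot|$, for which
\begin{equation}\label{unst}
(\cL z,z)\ge-\frac\delta2|z|^2\qquad\text{for }z\in PX .
\end{equation}
Symmetric $C_c^\infty$ functions are dense in $X$, so $P$ maps them onto the finite-dimensional space $PX$. Fix a linear map $J$ from $PX$ to the symmetric $C_c^\infty$ functions such that $PJz=z$. All the functions $Jz$ are supported in one ball, and we take $R$ larger than its radius. We consider the data
\[
U(0)=Q_{\ell_0}+Jz,\qquad z\in PX,\quad|z|\le\nu .
\]
For small $\nu_0$ we have $|Jz|\le Q_{\ell_0}$ pointwise, so $0\le U(0)\le2Q_{\ell_0}$. Also $P\psi(0)=z$ and $N(0)+\|\psi(0)\|_k\le C\nu$. By Lemma \ref{lem:local}, the corresponding solutions are smooth and symmetric. They can be continued as long as $N$ stays bounded.

\emph{Step 2. The estimate on the torus.}
Assume that $N\le1$. Since $D\eta_\ell=0$, equation \eqref{Qeq} gives $DQ_\ell+Q_\ell=\eta_\ell(W\cdot\nabla Q+Q^2/p)$. Subtracting this from \eqref{Ueq}, we see that $\phi$ solves \eqref{phieq} with
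\begin{align*}
Z&=B_\ell\phi+(B_\ell Q_\ell-W_\ell),\\
F&=\frac1p\phi^2+(A_\ell U+r\varepsilon\ell^\alpha)U-\varepsilon\Lambda^\alpha Q_\ell+(B_\ell Q_\ell-W_\ell)\cdot\nabla Q_\ell\\
&\qquad+\Big[W_\ell\cdot\nabla Q_\ell+\frac1pQ_\ell^2-\eta_\ell\Big(W\cdot\nabla Q+\frac1pQ^2\Big)\Big].
\end{align*}
We claim that
\begin{equation}\label{ZF}
Z(0)=0,\qquad\|\nabla Z\|_{k+2}\le C(N+\omega),\qquad\|F\|_{k+2}\le C(N^2+\omega).
\end{equation}
The statements about $Z$ follow from symmetry, \eqref{CZ} and Lemma \ref{lem:comp}(i). For $F$, note that $\|Q_\ell\|_n\le C_n$ for all $n$. The first term is bounded by the algebra property, the second by \eqref{CZ}, and the third by \eqref{Lam}. The fourth is bounded by \eqref{tail} and Lemma \ref{lem:comp}(i). The bracket is supported in $\{1\le\ell|y|\le2\}$, where it is $O(\ell^{2/\beta})$ together with its derivatives. Its norm is thus at most $C\ell^{2/\beta-\kappa}\le C\ell^\kappa$. This proves \eqref{ZF}.

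By Lemma \ref{lem:comp}(ii), $\|\cK_\ell\phi\|_{L^q}\le\|\cK_0\psi\|_{L^q}+CR^{-\kappa}N$. So Lemma \ref{lem:damp} with $n=k+2$ yields
\begin{equation}\label{Nest}
N(s)\le C\nu e^{-s/4}+C\int_0^se^{-(s-s')/4}\Big(\|\cK_0\psi\|_{L^q}+R^{-\kappa}N+N^2+\omega\Big)(s')\,ds' .
\end{equation}

\emph{Step 3. The localized equation.}
We multiply \eqref{phieq} by $\zeta$. Since $W_\ell=W$ on the support of $\zeta$, we obtain on $\RR^d$
\begin{equation}\label{psieq}
\partial_s\psi=\cL\psi+G_1+G_2,
\end{equation}
where
\[
G_1=(b\cdot\nabla\zeta)\phi,\qquad G_2=(\zeta\cK_\ell\phi-\cK_0\psi)+\zeta\,(Z\cdot\nabla\phi-\varepsilon\Lambda^\alpha\phi+F).
\]
The function $b\cdot\nabla\zeta$ and its derivatives are bounded uniformly in $R$. By \eqref{ZF}, $|Z|\le CR(N+\omega)$ on the support of $\zeta$. Using also Lemma \ref{lem:comp}(ii) and \eqref{Lam}, we get
\begin{equation}\label{G}
\|G_1\|_k\le CN,\qquad\|G_2\|_k\le CR^{-\kappa}N+CR(N^2+\omega).
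\end{equation}

The term $G_1$ is not small compared with $N$. However, it vanishes for $|y|<R$, and only compact operators will be applied to it. For a bounded operator $\mathcal T$ defined on $X$, put
\[
[\mathcal T]_R=\sup\big\{\|\mathcal Tg\|:\ g\in X,\ \|g\|_k\le1,\ g=0\text{ for }|y|<R\big\}.
\]
Any sequence of such functions $g$ with $R\to\infty$ converges weakly to zero. Hence $[\mathcal T]_R\to0$ if $\mathcal T$ is compact. This applies to $P$ and to $\cK_0e^{s\cL}(1-P):X\to L^q$. The norm of the latter is at most $Ce^{-\gamma s}$, and $\delta<\gamma$. By dominated convergence,
\begin{equation}\label{theta}
\vartheta(R):=R^{-\kappa}+[P]_R+\int_0^\infty e^{\delta s}\big[\cK_0e^{s\cL}(1-P)\big]_R\,ds\longrightarrow0\qquad\text{as }R\to\infty .
\end{equation}

\emph{Step 4. The bootstrap.}
Suppose that on some interval $[0,s_1]\subset[0,S)$
\begin{equation}\label{boot}
|P\psi(s)|\le\nu e^{-\delta s},\qquad N(s)\le M\nu e^{-\delta s}.
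\end{equation}
Put $\Theta=M\vartheta(R)+RM^2\nu$. By \eqref{H}, \eqref{G} and \eqref{boot},
\begin{equation}\label{small}
R^{-\kappa}N+N^2+\omega+\|G_2\|_k+|PG_1|\le C\Theta\nu e^{-\delta s}.
\end{equation}
The function $\psi$ is smooth and has a fixed compact support, so Duhamel's formula applies to \eqref{psieq}:
\[
\cK_0\psi(s)=\cK_0P\psi(s)+\cK_0e^{s\cL}(1-P)\psi(0)+\int_0^s\cK_0e^{(s-s')\cL}(1-P)(G_1+G_2)(s')\,ds' .
\]
The first two terms are bounded in $L^q$ by $C\nu e^{-\delta s}$. The contribution of $G_1$ is at most $CM\vartheta(R)\nu e^{-\delta s}$, by \eqref{G} and \eqref{theta}. That of $G_2$ is at most $C\Theta\nu e^{-\delta s}$, by \eqref{stable} and \eqref{small}. Thus
\[
\|\cK_0\psi(s)\|_{L^q}\le C(1+\Theta)\nu e^{-\delta s}.
\]
We insert this and \eqref{small} into \eqref{Nest}, recalling that $\delta<1/4$. It follows that, for some $C_*\ge1$ independent of $M,R,\nu,T,\ell_0,S$,
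\[
N(0)\le C_*\nu,\qquad N(s)\le C_*(1+\Theta)\nu e^{-\delta s},\qquad|P(G_1+G_2)(s)|\le C_*\Theta\nu e^{-\delta s}.
\]

Now fix $M=4C_*$. By \eqref{theta}, we can choose $R$ and then $\nu_0$ so that $C_*\Theta\le\delta/4$. In particular $\Theta\le1$, so the second bound in \eqref{boot} improves by a factor of two. By continuity and Lemma \ref{lem:local}, the solution exists and obeys the second bound in \eqref{boot} for as long as it obeys the first one, within $[0,S)$.

\emph{Step 5. The choice of $z$.}
Let $w(s)=e^{\delta s}P\psi(s)$, so that $w(0)=z$. If $PX=\{0\}$, then $w=0$ and we are done. Otherwise, as long as $|w|\le\nu$, Step 4 together with \eqref{psieq} and \eqref{unst} gives
\[
\frac12\frac d{ds}|w|^2\ge\frac\delta2|w|^2-\frac\delta4\nu|w| .
\]
The right-hand side is positive when $|w|=\nu$.

Assume that for every $z$ with $|z|\le\nu$ there is a first time $s(z)<S$ at which $|w|=\nu$. The solution exists slightly beyond $s(z)$, and $|w|$ crosses the level $\nu$ with positive speed. By continuous dependence on the data, $s(z)$ is continuous. It vanishes for $|z|=\nu$. So $z\mapsto w(s(z))$ is a continuous retraction of the ball $\{|z|\le\nu\}$ onto its boundary, which contradicts Brouwer's theorem.

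Hence, for some $z$, the value $|w|=\nu$ is never reached in $[0,S)$. By Step 4, the corresponding solution has the required properties.
\end{proof}

\subsection{Conclusion}\label{ssec:end}
Assume now that $\alpha\beta<1$. Fix $0<\delta<\min\{\gamma,\kappa\beta,1-\alpha\beta\}$ and $\nu=\nu_0$. Take any $\ell_0$ with $\ell_0^\kappa\le\nu^2/2$, and let $T=\nu^2\ell_0^\alpha/2$. Then \eqref{H} holds with $S=\infty$. Proposition \ref{prop} gives a smooth, symmetric, nonnegative solution on $[0,T)$ with
\[
\|U(s)-Q_\ell\|_{L^\infty}\le Ce^{-\delta s}.
\]
Moreover, $|Q-Q_\ell|\le C\ell^{1/\beta}\le Ce^{-s}$. In view of \eqref{ssv}, this is \eqref{asym} with $c=\ell_0T^{-\beta}$. Since $\max Q=Q(0)=p$, we get $(T-t)\|u(t)\|_{L^\infty}\to p/\chi=1/(\chi-r)$.

Finally, let $m<d/\alpha$. Since $d\beta<d/\alpha$ and the torus has finite measure, we may assume $m>d\beta$. Then $Q\in L^m(\RR^d)$, and $0\le U(0)\le2Q_{\ell_0}$ gives
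\[
\|u_0\|_{L^m}\le CT^{-1}\ell_0^{d/m}\le C\ell_0^{d/m-\alpha}.
\]
Both this quantity and $T$ tend to zero as $\ell_0\to0$. Theorem \ref{thm2} follows. \qed

\section{Proof of Theorem \ref{thm3} (optimality of the bound)}

For $\alpha>\ac$, the upper limit is at most $\alpha/(\alpha-\ac)$ by \eqref{univ}. It remains to bound $\Phi$ from below.

Fix $j\ge1$ and $0<\delta<\min\{\gamma,\kappa\beta\}$, and let
\[
\mu=\alpha\beta-1+\delta=\frac{\alpha-\ac}{\ac}+\frac\alpha{2j}+\delta>0 .
\]
Fix $\nu\le\nu_0$ so small that the conclusion of Proposition \ref{prop} implies $\|U-Q_\ell\|_{L^\infty}\le1/2$. Fix $\ell_0$ by $\ell_0^\kappa=\nu^2/2$. For small $t>0$, define $S$ and $T$ by
\[
e^{\mu S}=\frac{\nu^2\ell_0^\alpha}{4t},\qquad T=\frac t{1-e^{-S}} .
\]
Then $S\ge\log2$ and $T\le2t$, and the time $t$ corresponds to $s=S$ in \eqref{ssv}. For $s<S$ we have
\[
\varepsilon(s)e^{\delta s}=T\ell_0^{-\alpha}e^{\mu s}\le\frac{\nu^2}2,\qquad\ell(s)^\kappa e^{\delta s}\le\frac{\nu^2}2,
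\]
so \eqref{H} holds. The solution given by Proposition \ref{prop} is global by Theorem \ref{thm1}. At $y=0$ it satisfies $U\ge p-1/2\ge1/2$ for $s<S$, and hence also for $s=S$. Therefore
\[
\Phi(t)\ge u(0,t)\ge\frac{e^S}{2\chi T}\ge c\,t^{-1-1/\mu},
\]
where $c>0$ depends on $j$ and $\delta$ but not on $t$. It follows that
\[
\liminf_{t\to0^+}\frac{\log\Phi(t)}{\log(1/t)}\ge1+\frac1\mu .
\]
Let $\delta\to0$ and then $j\to\infty$. The right-hand side tends to $\alpha/(\alpha-\ac)$ if $\alpha>\ac$, and to $+\infty$ if $\alpha=\ac$. \qed

\appendix

\section{On the fractional Laplacian and local solvability}

We collect the standard facts used above. Let $0<\alpha\le2$ and $1<q<\infty$.

The operator $e^{-t\Lambda^\alpha}$ is a convolution with a probability measure, so it contracts $L^q$. Hence, for $C^2$ periodic $g$ with scalar or tensor values,
\begin{equation}\label{pos}
\int|g|^{q-2}g\cdot\Lambda^\alpha g\ge0 .
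\end{equation}
For $0\le g\in C^2(\TT^d)$, the Stroock-Varopoulos inequality (see e.g.\ \cite[Lemma 2]{BG}) states that
\begin{equation}\label{SV}
\int g^{q-1}\Lambda^\alpha g\ge\frac{4(q-1)}{q^2}\|\Lambda^{\alpha/2}(g^{q/2})\|_{L^2}^2 .
\end{equation}
For $\alpha=2$ it is an integration by parts. Splitting into low and high frequencies gives the Nash inequality on $\TT^d$:
\begin{equation}\label{nash}
\|g\|_{L^2}^{2+2\alpha/d}\le C\|g\|_{H^{\alpha/2}}^2\|g\|_{L^1}^{2\alpha/d}.
\end{equation}
For $\alpha<2$ we have
\[
\Lambda^\alpha g(y)=c_{d,\alpha}\int_{\RR^d}\frac{2g(y)-g(y+h)-g(y-h)}{|h|^{d+\alpha}}dh .
\]
The $L^q$ norm of the numerator is at most $C\min\{1,|h|^2\}\|g\|_{W^{2,q}}$. Therefore
\begin{equation}\label{Lam}
\|\Lambda^\alpha g\|_{W^{n,q}(\TT_\ell)}\le C\|g\|_{W^{n+2,q}(\TT_\ell)},
\end{equation}
with $C$ independent of $\ell$. For $\alpha=2$ this is obvious.

The local theory is classical; compare \cite{BG1,BG2} for $d=1,2$. We recall the argument, which works in every dimension.

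\begin{lem}\label{lem:local}
Let $n\ge d+2$ be an integer and $0\le u_0\in H^n(\TT^d)$. Problem \eqref{eq1}-\eqref{eq3} has a unique maximal solution
\[
0\le u\in C([0,T_{\max});H^n)\cap C^1([0,T_{\max});H^{n-2}).
\]
If $T_{\max}<\infty$, then $\limsup_{t\to T_{\max}}\|u(t)\|_{L^\infty}=\infty$. In particular, $T_{\max}$ does not depend on $n$. Symmetric data give symmetric solutions. If nonnegative data converge to $u_0$ in $C^\infty$ and $t_1<T_{\max}$, then their solutions eventually exist on $[0,t_1]$, and converge to $u$ in $C([0,t_1];H^m)$ for every $m$.
\end{lem}

\begin{proof}
Differentiate \eqref{nondiv} up to $n$ times and integrate the top-order drift term by parts. The remaining drift terms are products of a derivative of $\nabla^2v$ and a derivative of $u$, of total order at most $n$. The Gagliardo-Nirenberg-Moser inequalities give
\[
\frac d{dt}\|u\|_{H^n}\le C\left(1+\|u\|_{L^\infty}+\|\nabla^2v\|_{L^\infty}\right)\|u\|_{H^n}.
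\]
For two solutions $u$ and $\tilde u$, the $L^2$ estimate reads
\[
\frac d{dt}\|u-\tilde u\|_{L^2}\le C\left(1+\|u\|_{W^{1,\infty}}+\|\tilde u\|_{L^\infty}\right)\|u-\tilde u\|_{L^2}.
\]
Existence and uniqueness follow by regularization, as in \cite[Chapter 3]{MB}. Uniqueness implies that symmetry is preserved. Nonnegativity follows by testing with the negative part of $u$.

By the logarithmic estimate for singular integrals,
\[
\|\nabla^2v\|_{L^\infty}\le C(1+\|u\|_{L^\infty})\log(e+\|u\|_{H^n}).
\]
So a bound for $\|u\|_{L^\infty}$ on a finite time interval gives one for $\|u\|_{H^n}$. This is the continuation criterion. Finally, as long as $\|u-\tilde u\|_{L^\infty}\le1$ on $[0,t_1]$, the same argument bounds all Sobolev norms of $\tilde u$. Interpolation with the $L^2$ estimate then makes $u-\tilde u$ small in every $H^m$, and a continuity argument gives the last claim.
\end{proof}

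\end{document}
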